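\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\artanh}{artanh}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[Entropy bounds for symmetric random walks]{Entropy bounds for symmetric random walks: first moments, optimal constants and the equality case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random walk, entropy, spectral radius, drift, Poisson boundary, acylindrically hyperbolic group}

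\begin{document}

\begin{abstract}
Gou\"ezel, Math\'eus and Maucourant bounded the asymptotic entropy of a
symmetric random walk from below in terms of its spectral radius and,
given a second moment, of its drift. We prove a stronger drift bound,
which needs only a first moment and is attained for every value of the
entropy. We show that their spectral bound is asymptotically optimal as
the spectral radius tends to $1$. We disprove their conjecture on the
equality case, and we determine this case on all acylindrically
hyperbolic groups.
\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout, $\mu$ is a symmetric probability measure of finite entropy on
a countable group $\Gamma$, and its support $S$ generates $\Gamma$. We
write $(X_n)$ for the associated right random walk, started at the
identity $e$, and $|g|$ for the distance from $e$ to $g$ in a proper
left-invariant metric. The asymptotic entropy, the spectral radius and,
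if $\mu$ has a first moment, the drift are
\[
 h=\lim_n \frac{H(\mu^{*n})}{n},\qquad
 \rho=\limsup_n \mu^{*n}(e)^{1/n},\qquad
 \ell=\lim_n\frac{\E|X_n|}{n}.
\]
Put $F(x)=2x\artanh x$ and $M_2=(\sum_g\mu(g)|g|^2)^{1/2}$. The main
theorem of Gou\"ezel, Math\'eus and Maucourant \cite[Theorem~1.2]{GMM}
consists of the inequalities
\begin{align}
 F\bigl(\sqrt{1-\rho^2}\bigr)&\leq h,\label{eq:rho}\\
 F(\ell/M_2)&\leq h\qquad\text{if } M_2<\infty.\label{eq:ell}
\end{align}
Both are equalities for the simple random walk on a regular tree.

Our first result removes the second moment from \eqref{eq:ell}. Let
$\Psi(y)=\sup_{0\leq x<1}(xy-F(x))$ for $y\geq0$. The supremum is reached
at $x=\tanh(a/2)$, where $y=a+\sinh a$, so that
\[
 \Psi(a+\sinh a)=\cosh a-1\qquad(a\geq0).
\]
Since $F(x)\geq 2x^2$, we have $\Psi(y)\leq\min(y,y^2/8)$.

\begin{thm}\label{thm:drift}
If $\mu$ has a finite first moment, then for every $t>0$
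\begin{equation}\label{eq:new}
 t\ell\leq h+\sum_g\mu(g)\,\Psi(t|g|).
\end{equation}
For each positive value of $h$ there is a walk for which equality holds.
The inequality becomes false if $\Psi$ is lowered at any one point $y>0$.
\end{thm}

The function $u\mapsto\Psi(\sqrt u)$ is strictly concave, because
$F'(x)/x$ is strictly increasing. Hence the sum in \eqref{eq:new} is at
most $\Psi(tM_2)$, and optimizing in $t$ after this substitution gives
back \eqref{eq:ell}. The substitution is a strict loss unless all
elements of $S$ have the same length.

Theorem~\ref{thm:drift} comes from a statement in which one function on
$\Gamma$ controls $h$, $\rho$ and $\ell$ together. Let $(\B,\nu)$ be the
Poisson boundary of $(\Gamma,\mu)$, and set
\[
 K_g=\frac{\mathrm{d}(g\nu)}{\mathrm{d}\nu},\qquad
 \Xi(g)=\int\sqrt{K_g}\dd\nu,\qquad
 \theta(g)=\sqrt{1-\Xi(g)^2}.
\]

\begin{thm}\label{thm:main}
One has
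\[
 \sum_g\mu(g)F(\theta(g))\leq h,\qquad
 \sum_g\mu(g)\sqrt{1-\theta(g)^2}\leq\rho,\qquad
 \ell\leq\sum_g\mu(g)\,|g|\,\theta(g),
\]
the last inequality whenever $\mu$ has a finite first moment.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:drift} using Theorem~\ref{thm:main}]
By the definition of $\Psi$, we have
$t|g|\theta(g)\leq F(\theta(g))+\Psi(t|g|)$. Averaging over $g$
gives~\eqref{eq:new}. The optimality claims are checked in
Example~\ref{ex:weighted}.
\end{proof}

We next ask when \eqref{eq:rho} and \eqref{eq:ell} can be equalities. We
assume $h>0$, as they are trivially so otherwise. It is conjectured in
\cite[Example~2.2]{GMM} that equality always comes from a quotient of
$\Gamma$ which has a tree as a Cayley graph, on which the walk becomes the
simple random walk with the same entropy. This is false:
Examples~\ref{ex:tree} and~\ref{ex:product} give counterexamples on
$\mathrm{PSL}_2(\Z)$ and on a product of two free groups. The following
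notion takes the first of them into account. We call $(\Gamma,\mu)$ a
\emph{tree walk} if $\Gamma$ acts with finite stabilizers on a regular
tree of finite valence, and $(X_no)$ is the simple random walk on the tree
for some vertex $o$. Such a group is virtually free.

\begin{thm}\label{thm:strict}
Assume $h>0$. Both \eqref{eq:rho} and \eqref{eq:ell} are strict in each of
the following cases.
\begin{enumerate}
\item The group $\Gamma$ is acylindrically hyperbolic and $(\Gamma,\mu)$
 is not a tree walk.
\item The set $S$ is finite and $\sqrt{1-\rho^2}$ is irrational.
\item The set $S$ is finite, $\Gamma$ has the rapid decay property, and
 $\rho>2\sqrt2/3$.
\end{enumerate}
For a tree walk, \eqref{eq:rho} is an equality, and so is \eqref{eq:ell}
in the word metric of $S$.
\end{thm}

Case (1) involves no assumption on the support of $\mu$. It covers
non-elementary hyperbolic and relatively hyperbolic groups, almost all
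mapping class groups, and $\mathrm{Out}(\F_n)$ for $n\geq2$;
see~\cite{Osin}.

Regular trees of valence at least $3$ have $\rho\leq2\sqrt2/3$, so they
say nothing about the sharpness of \eqref{eq:rho} near $\rho=1$. There its
left-hand side is equivalent to $4(1-\rho)$, whereas $h/(1-\rho)$ is about
$4.04$ for the trivalent tree. Our last result closes this gap.

\begin{thm}\label{thm:four}
For every $\delta>0$ there is $r_0<1$ with the following property. For each
$r\in[r_0,1)$, some finitely supported symmetric random walk on a finitely
generated group satisfies
\[
 \rho=r\qquad\text{and}\qquad h\leq(4+\delta)(1-r).
\]
\end{thm}

The inequality \eqref{eq:rho} was preceded by the bounds
$h\geq-2\log\rho$ of Avez~\cite{Avez} and $h\geq4(1-\rho)$ of
Ledrappier~\cite{Led92}. Theorem~\ref{thm:four} shows that Ledrappier's
constant is the best possible one. The ratio $4$ is familiar for Brownian
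motion on the hyperbolic plane (see~\cite{Led90}), and our task is to
transfer it to a discrete group.

Bounds on the drift by the entropy go back to Varopoulos~\cite{Var} and
Carne~\cite{Carne} for bounded steps, and to Erschler and
Karlsson~\cite{EK} for a second moment. Moments of order $p>1$ are treated
in \cite[Proposition~3.4]{GMM}, which follows from Theorem~\ref{thm:main}
by H\"older's inequality; see also~\cite{SCZ} for weak moments. With a
first moment only, Karlsson and Ledrappier~\cite{KL07} proved that $h=0$
forces $\ell=0$. Theorem~\ref{thm:drift} makes this quantitative, since it
gives $\ell\leq h/t+\sum_g\mu(g)\min(|g|,t|g|^2/8)$. As for equality,
\cite[Corollaries~2.5 and~2.6]{GMM} settle nearest neighbor walks on free
products, and finitely supported walks on hyperbolic groups that are not
virtually free.

Theorem~\ref{thm:main} is a short refinement of the method of~\cite{GMM}:
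we apply their convexity argument to each group element separately. The
proofs of Theorems~\ref{thm:strict} and~\ref{thm:four} need different
ideas. We do not obtain a classification of the equality case on all
groups, and we do not know whether \eqref{eq:rho} is optimal at values of
$\rho$ other than those of trees.

Section~\ref{sec:examples} contains the examples.
Section~\ref{sec:proofs} proves Theorem~\ref{thm:main} and cases (2) and
(3) of Theorem~\ref{thm:strict}. Case (1) is proved in
Section~\ref{sec:acyl}, and Theorem~\ref{thm:four} in
Section~\ref{sec:four}. Statement numbers in~\cite{GMM} are those of the
arXiv version.

\section{Examples and comments}\label{sec:examples}

\begin{example}\label{ex:weighted}
Let $\Gamma$ be the free product of $k\geq3$ groups of order two, with
generators $s_1,\dots,s_k$. Choose $p_i\in(0,1/2)$ with $\sum p_i=1$, and
put $\lambda_i=(1-p_i)/p_i$. On infinite reduced words, let $\nu$ give mass
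$p_{i_n}/(\lambda_{i_1}\dotsm\lambda_{i_{n-1}})$ to the cylinder
$[s_{i_1}\dotsm s_{i_n}]$. Then $K_{s_i}$ equals $\lambda_i$ on $[s_i]$ and
$\lambda_i^{-1}$ elsewhere.

Take $\mu(s_i)=c/(\lambda_i-\lambda_i^{-1})$, where $c$ is the normalizing
constant. On $[s_j]$ we have
$\sum_i\mu(s_i)(K_{s_i}-1)=c-c\sum_ip_i=0$. So $\nu$ is stationary, and it
realizes the Poisson boundary~\cite{DM}. Write $\theta_i=1-2p_i$ and give
$s_i$ the length $y_i=F'(\theta_i)$. Left multiplication by $s_i$ shortens
a $\nu$-random word with probability $p_i$. Therefore
\[
 h=\sum_i\mu(s_i)F(\theta_i),\qquad
 \ell=\sum_i\mu(s_i)y_i\theta_i=h+\sum_i\mu(s_i)\Psi(y_i),
\]
and \eqref{eq:new} is an equality for $t=1$.

Any positive number occurs as $y_1$, so $\Psi$ cannot be lowered anywhere.
The entropy depends continuously on $(p_i)$. It tends to $0$ when $p_1$ and
$p_2$ tend to $1/2$, and it equals $F(1-2/k)$ when all $p_i$ are equal. As
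$k$ is arbitrary, it takes every positive value.
\end{example}

\begin{example}\label{ex:tree}
Consider a tree walk on the tree of valence $q+1$. The orbit map has finite
fibers, so comparison with the simple random walk gives
\[
 \rho\leq\frac{2\sqrt q}{q+1},\qquad h\leq\frac{q-1}{q+1}\log q.
\]
These two values satisfy \eqref{eq:rho} with equality. Hence
\eqref{eq:rho} is an equality for every tree walk.

For instance, let $\Gamma=\mathrm{PSL}_2(\Z)=\langle a,b\mid a^2,b^3\rangle$,
and let $\mu$ be uniform on the nine elements $b^iab^j$. This measure is
symmetric, and $X_n\langle b\rangle$ is the simple random walk on the
trivalent tree with vertex set $\Gamma/\langle b\rangle$. So we have a tree
walk, with $h=\frac13\log2$. Now, a group having a tree as a Cayley graph
is a free product of copies of $\Z$ and $\Z/2\Z$, and has no element of
order $3$. A quotient of $\Gamma$ of this kind kills $b$, and is therefore
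finite. This disproves the conjecture of~\cite{GMM}.
\end{example}

\begin{example}\label{ex:product}
Let $\mu$ be uniform on the eight standard generators of
$\Gamma=\F_2\times\F_2$. Denote by $h_0$, $\rho_0$ and $P_0$ the entropy,
spectral radius and Markov operator of the simple random walk on $\F_2$.
The Markov operator of $\mu$ is $\frac12(P_0\otimes1+1\otimes P_0)$, so
$\rho\leq\rho_0$. Each coordinate is a simple random walk slowed down by a
factor of $2$, so $h\leq h_0/2+h_0/2$. As above, \eqref{eq:rho} must be an
equality, with $h=h_0>0$.

Suppose that $\Gamma$ maps onto a non-abelian free product of copies of
$\Z$ and $\Z/2\Z$. In such a group, centralizers of non-trivial elements
are cyclic. If both factors of $\Gamma$ had non-trivial images, these
images would thus be cyclic and the quotient would be abelian. So one
factor is killed, and the image of $\mu$ has an atom at the identity. This
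is a second counterexample. It also shows that acylindrical hyperbolicity
cannot be dropped from Theorem~\ref{thm:strict}(1).
\end{example}

The study of equality rests on the following criterion.

\begin{prop}\label{prop:equal}
Assume $h>0$. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] Equality holds in \eqref{eq:rho}.
\item[(b)] There is $\lambda>1$ such that $K_s\in\{\lambda,\lambda^{-1}\}$
 almost everywhere, for every $s\in S$.
\end{enumerate}
In this case $\sqrt{1-\rho^2}=(\lambda-1)/(\lambda+1)$. Equality in
\eqref{eq:ell}, for any proper left-invariant metric, implies these
conditions. If $S$ is finite, they imply equality in \eqref{eq:ell} for the
word metric of $S$.
\end{prop}

That equality in \eqref{eq:rho} or \eqref{eq:ell} implies (b) is
\cite[Proposition~2.4]{GMM}. The implication (b)$\Rightarrow$(a) answers
the question raised after that proposition. Together with
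Example~\ref{ex:tree}, Proposition~\ref{prop:equal} also proves the last
sentence of Theorem~\ref{thm:strict}.

Theorem~\ref{thm:strict}(1) extends to groups with an amenable normal
subgroup $N$ such that $\Gamma/N$ is acylindrically hyperbolic. Passing to
$\Gamma/N$ preserves $\rho$ by~\cite{Kes} and does not increase $h$. So
\eqref{eq:rho} is an equality exactly when the projected walk is a tree
walk with the same entropy.

In view of Example~\ref{ex:product}, the natural replacement for the
conjecture is that (b) forces $\lambda$ to be an integer, the walk being
governed by a product of trees of valence $\lambda+1$. We leave this open.
The three cases of Theorem~\ref{thm:strict} show, respectively, that
$\lambda$ is an integer, that it is rational, and that $\lambda\geq2$.

\section{Boundaries, and proofs of the inequalities}\label{sec:proofs}

We use the following properties of the Poisson boundary~\cite{KV}.
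\begin{itemize}
\item For almost every $\xi$, the function $x\mapsto K_x(\xi)$ is positive
 and harmonic, and $K_{xy}(\xi)=K_x(\xi)K_y(x^{-1}\xi)$.
\item Every bounded harmonic function has the form
 $x\mapsto\int\psi K_x\dd\nu$, where $\psi$ has the same supremum norm.
\item If $\xi$ is the boundary point of $(X_n)$ and $A\subset\B$ is
 measurable, then $X_n\nu(A)\to1_A(\xi)$ almost surely.
\item The entropy is given by
\begin{equation}\label{eq:KV}
 h=\sum_g\mu(g)\int K_g\log K_g\dd\nu=-\sum_g\mu(g)\int\log K_g\dd\nu,
\end{equation}
where the second form uses the symmetry of $\mu$.
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:main}}

The second inequality reads $\sum_g\mu(g)\Xi(g)\leq\rho$. This is
\cite[Lemma~3.2]{GMM}.

For the first one, we follow \cite{GMM} and introduce the probability
measure $\mathrm{d}m_g=\frac12(1+K_g)\dd\nu$ and the function
$d_g=(K_g-1)/(K_g+1)$. Averaging the two expressions in \eqref{eq:KV}, and
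computing directly for $\Xi$, we get
\[
 h=\sum_g\mu(g)\int F(d_g)\dd m_g,\qquad
 \Xi(g)=\int\sqrt{1-d_g^2}\dd m_g .
\]
The function $y\mapsto F(\sqrt{1-y^2})$ is convex on $(0,1]$ by
\cite[Lemma~3.3]{GMM}, and $F$ is even. Jensen's inequality for $m_g$ gives
$F(\theta(g))\leq\int F(d_g)\dd m_g$. It remains to sum over $g$.

For the third one, let $\Gamma$ act on the $1$-Lipschitz functions
vanishing at $e$ by $(g\phi)(x)=\phi(g^{-1}x)-\phi(g^{-1})$. Put
$\beta_g(\phi)=\phi(g^{-1})$. By \cite[Theorem~18]{KL11}, this space
carries a stationary probability measure $\nu_1$ such that
$\ell=\sum_g\mu(g)\int\beta_g\dd\nu_1$. The function
$u_g(x)=\int\beta_g\dd(x\nu_1)$ is harmonic and bounded by $|g|$. Since
$\beta_{g^{-1}}(\phi)=-\beta_g(g^{-1}\phi)$ and $\mu$ is symmetric,
\[
 \ell=\frac12\sum_g\mu(g)\bigl(u_g(e)-u_g(g^{-1})\bigr)
 \leq\frac12\sum_g\mu(g)\,|g|\int|1-K_g|\dd\nu .
\]
For the inequality, we represented $u_g$ on the Poisson boundary and then
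replaced $g$ by $g^{-1}$. Finally, the Cauchy--Schwarz inequality gives
\[
 \int|1-K_g|\dd\nu
 \leq\bigl\|1-\sqrt{K_g}\bigr\|_2\,\bigl\|1+\sqrt{K_g}\bigr\|_2
 =2\theta(g).
\]
This proves the third inequality. \qed

\subsection{Height functions, proof of Proposition~\ref{prop:equal}}
\label{sec:heights}

Assume condition (b), and put $p=1/(1+\lambda)<1/2$. After discarding an
invariant null set, the \emph{height}
\[
 b_\xi(x)=-\log K_x(\xi)/\log\lambda
\]
is an integer. It changes by $\pm1$ along each edge $(x,xs)$, $s\in S$, of
the Cayley graph. We say that an edge \emph{descends} or \emph{ascends} for
$\xi$ according to the sign of this change. Let $A(x,y)$ be the set of
$\xi$ for which the edge $(x,y)$ descends. Thus $A(y,x)$ is the complement
of $A(x,y)$, and
\begin{equation}\label{eq:step}
 y\nu=\lambda\cdot x\nu\ \text{ on }A(x,y),\qquad
 y\nu=\lambda^{-1}\cdot x\nu\ \text{ on }A(y,x).
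\end{equation}
The identities $\int K_s\dd\nu=1$ and $\sum_s\mu(s)K_s=1$ become
\begin{equation}\label{eq:p}
 x\nu\bigl(A(x,xs)\bigr)=p,\qquad
 \mu\{s:\xi\in A(x,xs)\}=p .
\end{equation}
By the second identity, for each fixed $\xi$ the process $b_\xi(X_n)$ is a
nearest neighbor walk on $\Z$ which steps down with probability $p$.

By \eqref{eq:KV}, $h=(1-2p)\log\lambda=F(1-2p)$. Moreover
\[
 \mu^{*n}(e)\leq\E\,\lambda^{-b_\xi(X_n)/2}=\bigl(2\sqrt{p(1-p)}\bigr)^n ,
\]
so $\sqrt{1-\rho^2}\geq1-2p$. Comparing with \eqref{eq:rho}, we obtain (a)
and $\sqrt{1-\rho^2}=1-2p=(\lambda-1)/(\lambda+1)$. If $S$ is finite, its
word length satisfies $|x|\geq b_\xi(x)$. Hence $\ell\geq1-2p$ and $M_2=1$,
and \eqref{eq:ell} is an equality. \qed

\subsection{Proof of Theorem~\ref{thm:strict}, cases (2) and (3)}

Suppose that $S$ is finite and that one of the two inequalities is an
equality. Then (b) holds, and we keep the notation above.

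Consider the following linear system in the unknowns $(w_s)_{s\in S}$ and
$p'$:
\[
 \sum_sw_s=1,\qquad \sum_sw_s1_{A(e,s)}=p'\quad\text{almost everywhere}.
\]
It amounts to finitely many equations with integer coefficients, and
$(\mu,p)$ is a real solution. So it has a rational solution. Integrating
against $\nu$ and using \eqref{eq:p} shows that $p'=p$ in any solution.
Therefore $\sqrt{1-\rho^2}=1-2p$ is rational, which proves case (2).

Now assume rapid decay. This means that there is a polynomial $Q$ such that
$\|\pi_{\mathrm{reg}}(f)\|\leq Q(m)\|f\|_2$ whenever $f$ is supported in
the word ball $B_m$, where $\pi_{\mathrm{reg}}$ is the regular
representation. The unitary representation $\pi$ of $\Gamma$ on
$L^2(\B,\nu)$ is weakly contained in $\pi_{\mathrm{reg}}$
\cite{Zim,Kuhn}, and $\Xi(g)=\langle\pi(g)1,1\rangle$. For
$f=\Xi\cdot1_{B_m}$ we obtain
\[
 \|f\|_2^2=\langle\pi(f)1,1\rangle\leq Q(m)\|f\|_2 .
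\]
As $\Xi\leq1$, it follows that $\sum_{x\in B_m}\Xi(x)^3\leq Q(m)^2$.

Suppose that $p>1/3$, and take any three points $\xi_1,\xi_2,\xi_3$. By
\eqref{eq:p}, from each vertex there is an edge which descends for at least
two of them. Following such edges for $m$ steps, we reach $x\in B_m$ with
$\prod_iK_x(\xi_i)\geq\lambda^m$. Thus
\[
 \lambda^{m/2}\leq\int\sum_{x\in B_m}\prod_{i=1}^3\sqrt{K_x(\xi_i)}
 \dd\nu^{\otimes3}=\sum_{x\in B_m}\Xi(x)^3\leq Q(m)^2,
\]
which fails for large $m$. Hence $p\leq1/3$, that is, $\rho\leq2\sqrt2/3$.
This proves case (3). \qed

\section{The equality case on acylindrically hyperbolic groups}
\label{sec:acyl}

In this section $\Gamma$ is acylindrically hyperbolic and condition (b) of
Proposition~\ref{prop:equal} holds. We prove that $(\Gamma,\mu)$ is a tree
walk. The edges on which two height functions disagree carry a
measure-preserving flow. Hyperbolicity will force all flow lines that head
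to the same boundary point to come close to each other. This in turn
prevents the sets $A(x,y)$ at a given vertex from overlapping.

\subsection{Geometric preliminaries}

By \cite[Theorems~1.1 and~1.2]{Osin}, $\Gamma$ has a hyperbolic Cayley
graph $(Y,d_Y)$, possibly of infinite valence, on which its action is
non-elementary and acylindrical. The latter means that for each $L$ there
is $R$ such that, if $d_Y(x,y)\geq R$, only boundedly many elements of
$\Gamma$ move both $x$ and $y$ by at most $L$.

By \cite[Theorems~1.1 and~1.2]{MT}, the walk converges almost surely to a
point of $\partial Y$, whose law has no atoms. If $S$ is finite, then
$d_Y(e,X_n)/n$ converges almost surely to a positive constant. The limit
point defines an equivariant map $\xi\mapsto\bar\xi$ from $\B$ to
$\partial Y$.

We write $(\cdot|\cdot)_x$ for the Gromov product. By lines and rays we
mean $(1,c)$-quasi-geodesics, for a fixed large $c$. We use the following
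standard facts~\cite{Vai}.
\begin{itemize}
\item Up to a bounded error, $(\omega|\omega')_x$ is the distance from $x$
 to a line joining $\omega$ and $\omega'$. Such a line eventually stays
 within a uniform distance of any ray ending at $\omega$.
\item The points within distance $k$ of all three sides of an ideal
 triangle form a set whose diameter is bounded in terms of $k$.
\item For a vertex $x$, a point $\omega\in\partial Y$ and an integer $R$,
 there is a vertex $v$ with $d_Y(x,v)=R$ and $(x|\omega)_v\leq c$. We call
 it an \emph{$R$-marker from $x$ to $\omega$}. If $d_Y(x,y)\leq L$, then
 $R$-markers from $x$ and from $y$ to $\omega$ are within a distance
 $L'\geq L$ that depends only on $L$.
\end{itemize}
The sets $\Omega_k=\{(\xi,\eta):(\bar\xi|\bar\eta)_e\leq k\}$ increase to a
set of full $\nu\otimes\nu$-measure.

The next lemma adapts the bounded geometry argument of
\cite[Section~6]{MT}.

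\begin{lem}\label{lem:proper}
For each $L$ there are measurable sets $\B_{L,T}$, increasing to $\B$ as
$T\to\infty$, and finite sets $W_{L,T}\subset\Gamma$ with the following
property. If $x^{-1}\xi$ and $y^{-1}\xi$ lie in $\B_{L,T}$ and
$d_Y(x,y)\leq L$, then $x^{-1}y\in W_{L,T}$.
\end{lem}

\begin{proof}
Let $R$ be an integer given by acylindricity for the constant $2L'$, and
let $V_T$ be finite sets increasing to $\Gamma$. Define $\B_{L,T}$ as the
set of $\xi$ such that $V_T$ contains an $R$-marker from $e$ to $\bar\xi$.
Under the assumptions of the lemma, there are $v,v'\in V_T$ with
$d_Y(e,v')=R$ such that $g=x^{-1}y$ satisfies
\[
 d_Y(e,g)\leq L',\qquad d_Y(v,gv')\leq L'.
\]
If $g_0$ satisfies the same bounds, then $g_0^{-1}g$ moves both $e$ and
$v'$ by at most $2L'$. So each pair $(v,v')$ allows only finitely many $g$.
\end{proof}

\begin{lem}\label{lem:finite}
Only finitely many $g\in\Gamma$ satisfy $g^{-1}\nu\leq\lambda\nu$. In
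particular, $S$ and the stabilizer of $\nu$ are finite.
\end{lem}

\begin{proof}
Choose $k$ such that the complement of $\Omega_k$ has measure less than
$1/(3+3\lambda^2)$. For $g$ as in the statement, a union bound provides
three points $\xi_1,\xi_2,\xi_3$ such that all pairs $(\xi_i,\xi_j)$ and
$g^{-1}(\xi_i,\xi_j)$, $i<j$, belong to $\Omega_k$. Then $e$ and $g$ are
both close to the three sides of one ideal triangle. Hence
$d_Y(e,g)\leq L$, with $L$ independent of $g$.

Now choose $T$ such that the complement of $\B_{L,T}$ has measure less than
$1/(1+\lambda)$. There is $\xi$ such that both $\xi$ and $g^{-1}\xi$ lie in
$\B_{L,T}$, and so $g\in W_{L,T}$.
\end{proof}

\subsection{Regular paths}

A \emph{path} is a sequence $(z_n)_{n\geq0}$ with $z_n^{-1}z_{n+1}\in S$.
We call it \emph{regular for} $(\xi,\eta)$ if it satisfies the following
two conditions.
\begin{enumerate}
\item[(R1)] The ratio $d_Y(e,z_n)/n$ has a positive limit.
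\item[(R2)] The lower density of $\{n:z_n^{-1}(\xi,\eta)\in\Omega_k\}$ tends
 to $1$ as $k\to\infty$. For each $L$, the lower density of
 $\{n:z_n^{-1}\xi,\ z_n^{-1}\eta\in\B_{L,T}\}$ tends to $1$ as
 $T\to\infty$.
\end{enumerate}
Since $S$ is finite, (R1) implies that $(z_n|z_{n+1})_e$ grows linearly, so
the path converges to a point of $\partial Y$. By (R2) this point is
$\bar\xi$ or $\bar\eta$. Birkhoff's theorem shows that (R2) holds almost
surely whenever $z_n^{-1}(\xi,\eta)$ is a stationary process whose marginal
is absolutely continuous with respect to $\nu\otimes\nu$.

Extend the random walk to a two-sided walk $(X_n)_{n\in\Z}$. Let $\xi$ and
$\eta$ be the boundary points of its positive and negative halves. The
process $X_n^{-1}(\xi,\eta)$ is stationary, with marginal $\nu\otimes\nu$.
So both halves are almost surely regular for $(\xi,\eta)$. They converge to
$\bar\xi$ and $\bar\eta$ respectively.

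\begin{lem}\label{lem:meet}
For $i=1,2,3$, let $z^i$ be a path which is regular for a pair
$(\xi,\eta_i)$ and converges to $\bar\xi$. Then there is a finite set
$W\subset\Gamma$ such that the set of $n$ for which $z^1_nW$ meets both
$z^2$ and $z^3$ has positive lower density.
\end{lem}

\begin{proof}
Let $\kappa_i$ be the limit in (R1) for $z^i$, and let
$D=\max_{s\in S}d_Y(e,s)$. For a large integer $t$, let $n_i(t)$ be the
first $n$ with $d_Y(e,z^i_n)\geq t$, and put $y_i(t)=z^i_{n_i(t)}$. Then
$t\leq d_Y(e,y_i(t))<t+D$ and $n_i(t)\sim t/\kappa_i$, and the map $n_i$ is
at most $D$-to-one. So the preimage under $n_i$ of a set of upper density
$\epsilon$ has upper density at most $D\epsilon/\kappa_i$.

By (R2), we can therefore choose $k$ such that
$y_i(t)^{-1}(\xi,\eta_i)\in\Omega_k$ for $i=1,2,3$, for all $t$ in a set of
lower density at least $2/3$. For large $t$ in this set, the three points
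$y_i(t)$ lie within a bounded distance of a fixed ray from $e$ to
$\bar\xi$. Their mutual distances are thus at most some constant $L$.

By (R2) again, we can choose $T$ such that moreover
$y_i(t)^{-1}\xi\in\B_{L,T}$ for $i=1,2,3$, for all $t$ in a subset of lower
density at least $1/3$. For these $t$, Lemma~\ref{lem:proper} places
$y_2(t)$ and $y_3(t)$ in $y_1(t)W_{L,T}$. The corresponding times $n_1(t)$
have positive lower density.
\end{proof}

\subsection{The disagreement flow}

Call an edge a \emph{$(\xi,\eta)$-edge} if it descends for $\xi$ and
ascends for $\eta$.

\begin{lem}\label{lem:flow}
For almost every $(\xi,\eta)$, each $(\xi,\eta)$-edge is the first edge of
a path of $(\xi,\eta)$-edges which is regular for $(\xi,\eta)$ and
converges to $\bar\xi$.
\end{lem}

\begin{proof}
By equivariance it suffices to treat edges starting at $e$. Write
$A_s=A(e,s)$ and
\[
 w(\xi,\eta)=\mu\{s:\xi\in A_s,\ \eta\notin A_s\}.
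\]
By \eqref{eq:p}, $w(\xi,\eta)=w(\eta,\xi)$. Define a Markov chain on
$\{w>0\}$ as follows. From $(\xi,\eta)$, pick an element $s$ with
$\xi\in A_s$ and $\eta\notin A_s$, with probability $\mu(s)/w(\xi,\eta)$,
and move to $s^{-1}(\xi,\eta)$.

The map $s^{-1}$ sends $A_s\times A_s^c$ onto
$A_{s^{-1}}^c\times A_{s^{-1}}$. It preserves $\nu\otimes\nu$ there, because
the two Radon--Nikodym factors are $\lambda^{-1}$ and $\lambda$. Sum over
$s$ and use the symmetry of $\mu$ and of $w$. This shows that the chain is
almost surely defined for all times, and that $w\cdot\nu\otimes\nu$ is a
finite stationary measure.

The products $z_n=s_1\dotsm s_n$ of the successive choices form a path of
$(\xi,\eta)$-edges. Every $(\xi,\eta)$-edge at $e$ is its first edge with
positive probability. The path satisfies (R2) almost surely, and
$d_Y(e,z_n)/n$ converges by Kingman's theorem.

We show that the limit is positive. Fix $k$ such that
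$z_n^{-1}(\xi,\eta)\in\Omega_k$ for a set of $n$ of lower density at least
$2/3$. These points $z_n$ lie in a bounded neighborhood of a line. The part
of this neighborhood within distance $r$ of $e$ is covered by $O(r)$ sets
of diameter at most some constant $L$. Choose $T$ such that also
$z_n^{-1}\xi\in\B_{L,T}$, for a subset of lower density at least $1/3$. By
Lemma~\ref{lem:proper}, each of the covering sets contains at most
$\#W_{L,T}$ of the points so selected. The $z_n$ are distinct, since
$b_\xi(z_n)=-n$. Hence $n=O(\max_{j\leq n}d_Y(e,z_j))$, which proves (R1).

It remains to exclude convergence to $\bar\eta$. Realize $(\xi,\eta)$ as
the pair of ends of the two-sided walk. Its negative half is independent of
$\xi$. By Section~\ref{sec:heights}, $b_\xi(X_{-m})$ is then a walk on $\Z$
with positive drift, and is almost surely bounded below. If $(z_n)$
converged to $\bar\eta$, Lemma~\ref{lem:meet}, with $\eta$ in the role of
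$\xi$, would place infinitely many $z_n$ within a bounded word distance of
this negative half. This contradicts $b_\xi(z_n)=-n$.
\end{proof}

\begin{lem}\label{lem:key}
For almost every $(\xi,\eta,\zeta)$, the function $f=b_\zeta-b_\eta$ has
the following property. If $(x,y)$ is a $(\xi,\eta)$-edge and $(x',y')$ is
a $(\xi,\zeta)$-edge, then $f(y)\geq f(y')$.
\end{lem}

\begin{proof}
Let $\xi$ and $\eta$ be the ends of the two-sided walk, and let $\zeta$ be
independent of it, with law $\nu$. For $n\geq0$, the variables $X_n$,
$\eta$ and $\zeta$ are independent, and $X_n^{-1}$ has the law of $X_n$. So
for any measurable $A\subset\B$, the probability that $X_n^{-1}\eta\in A$
and $X_n^{-1}\zeta\notin A$ equals
\[
 \E\bigl[X_n\nu(A)\,(1-X_n\nu(A))\bigr],
\]
which tends to $0$. Let $W\subset\Gamma$ be finite. Apply this to the
finitely many sets $\{\omega:b_\omega(g)=j\}$ with $g\in W$. Since
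$b_\omega(X_ng)-b_\omega(X_n)=b_{X_n^{-1}\omega}(g)$, we find that $f$ is
constant on $X_nW$ with probability tending to $1$. By Fatou's lemma,
almost surely and for every finite $W$, the set of $n$ such that $f$ is
constant on $X_nW$ has upper density $1$.

Lemma~\ref{lem:flow} gives a path $z$ of $(\xi,\eta)$-edges starting at
$y$, and a path $z'$ of $(\xi,\zeta)$-edges starting at $y'$. Both are
regular and converge to $\bar\xi$. Along $z$ the height $b_\eta$ increases
at every step, so $f$ is non-increasing. Along $z'$ the height $b_\zeta$
increases at every step, so $f$ is non-decreasing.

Apply Lemma~\ref{lem:meet} to $(X_n)_{n\geq0}$, $z$ and $z'$. A set of
positive lower density meets any set of upper density $1$. So some set
$X_nW$ on which $f$ is constant contains points $z_i$ and $z'_j$. Then
$f(y)\geq f(z_i)=f(z'_j)\geq f(y')$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:strict}, case (1)}

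Subsets of $\B$ are considered up to null sets. We claim that \emph{if
$(x,y)$ and $(x',y')$ are edges with $x\nu=x'\nu$, then $A=A(x,y)$ and
$A'=A(x',y')$ are equal or disjoint.}

Suppose not. Both sets have $x\nu$-measure $p<1/2$. So we can choose a
triple to which Lemma~\ref{lem:key} applies, with
\[
 \xi\in A\cap A',\qquad\eta\notin A\cup A',\qquad\zeta\in A\setminus A'.
\]
Then $(x,y)$ is a $(\xi,\eta)$-edge and $(x',y')$ is a $(\xi,\zeta)$-edge.
We have $f(y)=f(x)-2$ and $f(y')=f(x')$. We may also assume $f(x)=f(x')$,
since $K_x=K_{x'}$ almost everywhere. This contradicts Lemma~\ref{lem:key},
and proves the claim.

By the claim and \eqref{eq:p}, the distinct sets $A(x,xs)$, $s\in S$, form
a partition of $\B$ into $1/p$ pieces. Each piece corresponds to a subset
of $S$ of $\mu$-measure $p$. In particular $\lambda=1/p-1$ is an integer.
The claim also shows that the partition depends only on the measure $x\nu$.

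Let $\mathcal T$ be the graph whose vertices are the measures $x\nu$, with
an edge between $x\nu$ and $xs\nu$ for each $s\in S$. By \eqref{eq:step},
the neighbors of $x\nu$ correspond bijectively to the pieces of its
partition. So $\mathcal T$ is connected and regular of valence $\lambda+1$,
and $(X_n\nu)$ is the simple random walk on it.

Consider a path of length $m\geq1$ without backtracking in $\mathcal T$,
and lift it to a path $x_0,\dots,x_m$ in $\Gamma$. The set $A(x_i,x_{i+1})$
is disjoint from $A(x_i,x_{i-1})$, so it is contained in $A(x_{i-1},x_i)$.
Hence $x_m\nu=\lambda^m\cdot x_0\nu$ on the non-null set $A(x_{m-1},x_m)$,
and $x_m\nu\neq x_0\nu$. Thus $\mathcal T$ is a tree. Vertex stabilizers
are finite by Lemma~\ref{lem:finite}, so $(\Gamma,\mu)$ is a tree walk.
\qed

\section{Walks with a small spectral gap}\label{sec:four}

We prove Theorem~\ref{thm:four}. The measure $(1-s)\delta_e+s\mu$ has
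entropy $sh$ and spectral radius $1-s(1-\rho)$. It is therefore enough to
construct, for each small $\epsilon>0$, a finitely supported walk with
\begin{equation}\label{eq:goal}
 \rho<1,\qquad h\leq(4+O(\epsilon))(1-\rho).
\end{equation}
A Fuchsian group cannot move a point by very small steps in all directions.
We use instead an interchange process, in which many particles fill a
hyperbolic surface and nearby particles swap places. The law of the jump
length is chosen so that the correlation between the two swapped particles
has a favorable sign.

\subsection{The group and the measure}

Fix a closed hyperbolic surface $\Sigma=\Lambda\backslash\HH^2$, and let
$(g_t)$ be the geodesic flow. Implied constants depend only on $\Sigma$
unless stated otherwise. Partition $\Sigma$ into finitely many Borel
\emph{cells} of diameter at most $\epsilon^5$, say $n$ of them, each with a
marked point. Their lifts to $\HH^2$ are called \emph{tiles}. A
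\emph{configuration} is an ordered list of $n$ tiles, one above each cell.
We denote their marked points by $z_1,\dots,z_n$. The group
$\Lambda^n\rtimes\mathfrak S_n$ acts simply transitively on configurations,
by moving and permuting the entries. We identify it with the set of
configurations.

Given a configuration, each unit tangent vector $v$ of $\Sigma$ has a
unique lift $\tilde v$ based in one of its tiles. For
$t\in[\epsilon^2,\epsilon]$, put $v'=-g_tv$. The vectors $v$ and $v'$ are
based in different cells. The \emph{move} $(v,t)$ replaces the tiles
carrying $\tilde v$ and $\tilde v'$ by those carrying $g_t\tilde v$ and
$g_t\tilde v'$, respectively. This exchanges the two cells, so the result
is again a configuration.

A move is an involution and commutes with the group action. So it is the
right multiplication by an element of order two. Only finitely many such
elements occur, since moves have bounded displacement.

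Choose $v$ according to the normalized Liouville measure. Independently,
choose $t\in[\epsilon^2,\epsilon]$ with density proportional to
$(\epsilon-t)/t^2$. Let $\mu$ be the law of the resulting element, and
$\Gamma$ the group generated by its support. The measure $\mu$ is symmetric
and finitely supported. Put $\sigma^2=\E\,t^2$, and note that
$\sigma^2\geq\epsilon^4$.

Let $\phi$ be a function on $\HH^2$ with Laplacian $\Delta\phi=1$ and with
bounded derivatives of orders $1$, $2$ and $3$. We will use two fixed such
functions. Fix a configuration, and let $Z$ be the change in
$\sum_i\phi(z_i)$ under a random move. Write
$u(v)=\mathrm{d}\phi(\tilde v)$ and
$U(v)=\operatorname{Hess}\phi(\tilde v,\tilde v)$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
 Z=t\bigl(u(v)+u(v')\bigr)+\frac{t^2}{2}\bigl(U(v)+U(v')\bigr)
 +O(t^3+\epsilon^5).
\end{equation}
Given $t$, both $v$ and $v'$ follow the Liouville measure. On each unit
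circle, $u$ has mean $0$ and $U$ has mean $1/2$. Hence, uniformly in the
configuration,
\begin{equation}\label{eq:mean}
 \E Z=\frac{\sigma^2}{2}\bigl(1+O(\epsilon)\bigr).
\end{equation}

\subsection{The entropy}

Equip $\Gamma$ with the left-invariant distance $\sum_id(z_i,z_i')$. A ball
of radius $R$ in an orbit of $\Lambda$ has $O(e^R)$ points. So a ball of
radius $R$ in $\Gamma$ has at most $e^{R+o(R)}$ points, for fixed $n$. The
volume growth is thus at most $1$, and Guivarc'h's inequality~\cite{Gui}
gives $h\leq\ell$.

Take $\phi=2\log\cosh(r/2)$, where $r$ is the distance to a point of
$\HH^2$. It satisfies the assumptions above, and $\phi-r$ is bounded. So
$\sum_i\phi(z_i)$ differs from the distance to the identity by an amount
that is bounded for fixed $n$. By \eqref{eq:mean},
\begin{equation}\label{eq:hup}
 h\leq\ell=\frac{\sigma^2}{2}\bigl(1+O(\epsilon)\bigr).
\end{equation}

\subsection{The spectral radius}

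Now let $\phi$ be a Busemann function, so that $\Delta\phi=1$ and
$|\nabla\phi|=1$. Then $u^2$ has mean $1/2$ on each unit circle, and
$u(v')=-u(g_tv)$. Put $C(t)=\int u\cdot(u\circ g_t)$, the integral being
taken for the Liouville measure. By \eqref{eq:taylor},
\[
 \E Z^2=\sigma^2-2\,\E\bigl[t^2C(t)\bigr]+O(\epsilon\sigma^2).
\]
The law of $t$ biased by $t^2$ is within $O(\epsilon)$, in total variation,
of the density $2(\epsilon-t)/\epsilon^2$ on $[0,\epsilon]$. Moreover
$|C|\leq1$, and the invariance of the Liouville measure gives
\[
 \frac{2}{\epsilon^2}\int_0^\epsilon(\epsilon-t)\,C(t)\dd t
 =\Bigl\|\frac1\epsilon\int_0^\epsilon u\circ g_t\dd t\Bigr\|_2^2\geq0 .
\]
Therefore $\E Z^2\leq\sigma^2(1+O(\epsilon))$, in every configuration.
Since $Z=O(t)$, we conclude that
\[
 \E\,e^{-Z/2}\leq1-\frac{\sigma^2}{4}+\frac{\sigma^2}{8}
 +O(\epsilon\sigma^2).
\]
In other words, the positive function $G=\exp(-\frac12\sum_i\phi(z_i))$ on
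$\Gamma$ satisfies $PG\leq\tau G$, where $P$ is the Markov operator and
$\tau=1-\frac{\sigma^2}{8}(1-O(\epsilon))$. Then
$\mu^{*m}(e)G(e)\leq P^mG(e)\leq\tau^mG(e)$ for all $m$, so
\[
 1-\rho\geq\frac{\sigma^2}{8}\bigl(1-O(\epsilon)\bigr).
\]
Together with \eqref{eq:hup}, this proves \eqref{eq:goal} and
Theorem~\ref{thm:four}. \qed

\end{document}
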